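\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\tr}{tr}

\title{A trace proof of Seymour's second neighborhood conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Huang and Peng showed that every oriented digraph has a vertex $u$ with $|N^{++}(u)|\ge 0.715538\,|N^+(u)|$. In 2026 the constant was raised to its optimal value $1$, as Seymour had conjectured. We give a shorter, self-contained proof of the optimal bound. It starts from the extremal choice of Bourneuf, Charbit, Coulomb and Thomass\'e, and replaces their induction by one system of linear equations and the identity $\tr(XY)=\tr(YX)$.
\end{abstract}

\section{Introduction}
All digraphs in this paper are finite and have at least one vertex. A digraph is \textit{oriented} if it has no loops and at most one arc between any two vertices. For a vertex $u$, we write $N^+(u)$ and $N^{++}(u)$ for the sets of vertices at directed distance exactly one and exactly two from $u$, and $d^+(u)$ and $d^{++}(u)$ for their sizes. As in \cite{hp}, we call $u$ a $\mu$-\textit{Seymour vertex} if $d^{++}(u)\ge\mu d^+(u)$. In these terms, Seymour proposed the following.

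\begin{conjecture}[see \cite{dl}]\label{conj}
No oriented digraph is without a $1$-Seymour vertex.
\end{conjecture}

Directed cycles show that the constant cannot exceed $1$. Fisher~\cite{fisher} proved the conjecture for tournaments, and Havet and Thomass\'e~\cite{ht} found a combinatorial proof of that case. For general oriented digraphs, Chen, Shen and Yuster~\cite{csy} obtained the constant $0.657298\dots$. Huang and Peng improved it by analyzing a quadratic constraint satisfaction problem.

\begin{theorem}[\cite{hp}]\label{thm_hp}
Let $\gamma=0.715538\dots$ be the root of $8x^5+4x^4-12x^3-7x^2+2x+4$ in $[0,1]$. Then each oriented digraph contains a $\gamma$-Seymour vertex.
\end{theorem}

Conjecture~\ref{conj} was settled in 2026 by OpenAI~\cite{oai}, using a pruning lemma for two families of ordered pairs. Bourneuf, Charbit, Coulomb and Thomass\'e~\cite{bcct} then gave the shortest proof known to us. It quotes a reduction from \cite{oai} and proceeds by induction, with tournaments as the base case. A third proof, by Chang, Feng and Zhao~\cite{cfz}, is longer and yields a more general inequality for two relations. Our aim is a simpler proof of the optimal bound, and with it of Theorem~\ref{thm_hp}.

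\begin{theorem}\label{main}
Each oriented digraph contains a $1$-Seymour vertex. In particular, it contains a $\gamma$-Seymour vertex.
\end{theorem}

The first half of the argument is assembled from earlier work. Lemma~\ref{shrink} goes back to Seacrest~\cite[Lemma~4]{seacrest}, and the form we need is essentially contained in \cite[Lemma~2.2]{oai}. We give a condensed version of the same arc-deletion proof. The minimal extension $H$, its residual $R$, the extension $RA$, and the use of minimality to verify Hall's condition all come from \cite{bcct}. Our contribution is the linear system \eqref{sysH}--\eqref{sysJ} and the sign argument \eqref{trace}, which take the place of the whole induction in \cite{bcct}. These have precedents too. Generic matrices were linked to matchings by Edmonds~\cite{edmonds}, the proof in \cite{oai} applies them to the two coordinates of a pair in both orders, and \cite{cfz} uses an alternating trace form.

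In Section~\ref{sec_red} we turn a counterexample into a homogeneous linear system with more unknowns than equations. In Section~\ref{sec_proof} we show that this system has only the zero solution, which proves Theorem~\ref{main}. The only result we quote is Hall's theorem. We close with a few remarks.

\section{Reduction to a linear system}\label{sec_red}
\subsection{Shrinking boundaries}
A \textit{counterexample} is an oriented digraph in which $d^{++}(v)<d^+(v)$ for every vertex $v$. Suppose that one exists. For this section and the next, fix a counterexample $D$ with as few arcs as possible, and let $V$ be its vertex set and $n=|V|$. For $S\subseteq V$, put
\[
S^+=S\cup\bigcup_{v\in S}N^+(v),\qquad b(S)=|S^+|-|S|.
\]

\begin{lemma}\label{shrink}
For every $S\subseteq V$ we have $b(S^+)\le b(S)$, with strict inequality unless $S^+=S$.
\end{lemma}
\begin{proof}
Let $B=S^+\setminus S$. If $B=\emptyset$, both sides are zero, so assume otherwise. Choose $T\subseteq B$ minimizing
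\[
f(T)=|S\cup T^+|-2|T|,
\]
and delete all arcs from $S$ to $B\setminus T$. We claim that the result is still a counterexample.

A vertex outside $S$ keeps its first neighborhood, and its second neighborhood does not grow. Now let $v\in S$, and let $L\subseteq B\setminus T$ be the set of out-neighbors that $v$ loses. Before the deletion, $v$ reaches all of $L^+$ within two steps. Afterwards, everything it reaches within two steps lies in $S\cup T^+$. So $d^+(v)+d^{++}(v)$ drops by at least
\[
|L^+\setminus(S\cup T^+)|=f(T\cup L)-f(T)+2|L|\ge2|L|.
\]
Since $d^+(v)$ drops by exactly $|L|$, the number $d^{++}(v)$ drops by at least as much. This proves the claim.

By the choice of $D$, no arc was deleted, and so $T=B$. Thus $B$ is the only minimizer of $f$, and
\[
0>f(B)-f(\emptyset)=|(S^+)^+|-2b(S)-|S|=b(S^+)-b(S).\qedhere
\]
\end{proof}

\subsection{A linear system from a counterexample}
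For relations $X,Y\subseteq V\times V$, write
\begin{gather*}
X(u)=\{v:(u,v)\in X\},\qquad X^\top=\{(v,u):(u,v)\in X\},\\
XY=\{(u,w):(u,v)\in X\text{ and }(v,w)\in Y\text{ for some }v\}.
\end{gather*}
Let $I=\{(v,v):v\in V\}$, and let $A$ consist of $I$ and the arcs of $D$. Then $(XA)(v)=X(v)^+$, and we define
\[
\Phi(X)=|XA|-|X|=\sum_{v\in V}b(X(v)).
\]
An \textit{extension} is a relation $H\supseteq A$ with $H\cap H^\top=I$. For example, $A$ is an extension. An unordered pair $\{u,v\}$ is \textit{missing} from an extension $H$ if neither $(u,v)$ nor $(v,u)$ lies in $H$. The number of missing pairs is $m(H)=\binom{n+1}2-|H|$.

Fix an extension $H$ that minimizes $\Phi$. Let $R$ be its \textit{residual}, the largest relation with $AR\subseteq H$. That is, $(x,y)\in R$ if and only if $(p,y)\in H$ whenever $(p,x)\in A$. Since $I\subseteq A\subseteq H$, we have $I\subseteq R\subseteq H$. Finally, put
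\[
J=RA,\qquad E=(V\times V)\setminus\bigl(R\cup(HA)^\top\bigr).
\]

\begin{lemma}\label{count}
The relation $J$ is an extension, and $|E|>m(H)+m(J)$.
\end{lemma}
\begin{proof}
We have $J\supseteq A$ because $R\supseteq I$. Suppose that $(u,v),(v,u)\in J$, say with $(u,s),(v,t)\in R$ and $(s,v),(t,u)\in A$. Then $(t,s)$ and $(s,t)$ both lie in $AR\subseteq H$, so $s=t$. As $R$ and $A$ are contained in $H$, it follows that $u=s=v$. Hence $J$ is an extension.

A counterexample has no sink, so $D$ contains a directed cycle. If $RA=R$, then $R$ contains every power of $A$, and hence all ordered pairs of vertices of this cycle. This is impossible because $R\subseteq H$. Thus $R(v)^+\ne R(v)$ for some $v$, and summing Lemma~\ref{shrink} over the sets $R(v)$ gives $\Phi(J)<\Phi(R)$. By the choice of $H$,
\[
|HA|-|H|=\Phi(H)\le\Phi(J)<\Phi(R)=|J|-|R|.
\]
Both $R$ and $(HA)^\top$ contain $I$, so
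\[
|E|\ge n^2+n-|R|-|HA|>n^2+n-|H|-|J|=m(H)+m(J).\qedhere
\]
\end{proof}

We now consider real matrices with rows and columns indexed by $V$. Such a matrix is \textit{supported} on a relation if all its entries outside that relation are zero. Fix a matrix $M$ supported on $A$ whose entries $M_{uv}$, $(u,v)\in A$, are algebraically independent over $\mathbb Q$. For an unknown matrix $Z$ supported on $E$, impose one equation for each missing pair:
\begin{align}
(MZ)_{uv}&=-(MZ)_{vu}&&\text{if $\{u,v\}$ is missing from $H$},\label{sysH}\\
(ZM)_{uv}&=(ZM)_{vu}&&\text{if $\{u,v\}$ is missing from $J$}.\label{sysJ}
\end{align}
These are $m(H)+m(J)$ homogeneous linear equations in $|E|$ unknowns. By Lemma~\ref{count}, they have a nonzero solution.

\section{Proof of Theorem \ref{main}}\label{sec_proof}
Recall Hall's theorem~\cite{hall}: a finite family of sets has a system of distinct representatives if, for every $k$, any $k$ of the sets contain at least $k$ elements in their union. The next lemma contradicts the conclusion of Section~\ref{sec_red}, and so proves Theorem~\ref{main}.

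\begin{lemma}\label{zero}
If $Z$ is supported on $E$ and satisfies \eqref{sysH} and \eqref{sysJ}, then $Z=0$.
\end{lemma}
\begin{proof}
The matrices $P=MZ$ and $Q=ZM$ are supported on $AE$ and $EA$, respectively. Note that $AJ=ARA\subseteq HA$, and that
\begin{equation}\label{disjoint}
AE\cap H^\top=\emptyset,\qquad EA\cap J^\top=\emptyset.
\end{equation}
Indeed, let $(x,y)\in E$. If $(p,x)\in A$ and $(y,p)\in H$, or if $(y,t)\in A$ and $(t,x)\in J$, then $(y,x)\in HA$, contrary to the definition of $E$.

By \eqref{disjoint}, we have $P_{uv}P_{vu}=0$ unless $\{u,v\}$ is missing from $H$, and $Q_{uv}Q_{vu}=0$ unless $\{u,v\}$ is missing from $J$. (This covers $u=v$, since $H$ and $J$ contain $I$.) Hence \eqref{sysH} and \eqref{sysJ} give
\begin{equation}\label{trace}
-2\sum_{\substack{\{u,v\}\text{ missing}\\ \text{from }H}}P_{uv}^2
=\tr(MZMZ)=\tr(ZMZM)
=2\sum_{\substack{\{u,v\}\text{ missing}\\ \text{from }J}}Q_{uv}^2.
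\end{equation}
Both ends must be zero, so $Q$ vanishes on the pairs missing from $J$. It also vanishes on $J^\top$ by \eqref{disjoint}. Therefore $Q$ is supported on $J$.

Suppose that $Z_{xy}\ne0$. Since $(x,y)\notin R$, there is a vertex $p$ with $(p,x)\in A$ and $y\notin H(p)$. Let
\[
W=\{w\notin H(p):Z_{xw}\ne0\},\qquad C=V\setminus H(p)^+,
\]
so that $y\in W$. For $t\in C$ we have $(p,t)\notin HA\supseteq AJ$, and hence $(x,t)\notin J$. Also $M_{wt}=0$ for all $w\in H(p)$. Thus
\[
\sum_{w\in W}Z_{xw}M_{wt}=Q_{xt}=0\qquad\text{for all }t\in C,
\]
and the rows of the $W\times C$ submatrix of $M$ are linearly dependent.

On the other hand, every $w\in W$ has $(p,w)\in AE$, so $(w,p)\notin H$ by \eqref{disjoint}. For any $U\subseteq W$, adding $\{p\}\times U$ to $H$ therefore gives an extension. This changes $\Phi$ by $|U^+\cap C|-|U|$, which is nonnegative by the choice of $H$. By Hall's theorem, there are distinct vertices $t_w\in C$, for $w\in W$, with $(w,t_w)\in A$. In the minor of $M$ with rows $w$ and columns $t_w$, the monomial $\prod_{w}M_{wt_w}$ occurs exactly once, so this minor is nonzero by algebraic independence. The same rows are thus linearly independent, a contradiction.
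\end{proof}

\section{Concluding Remarks}
The assumption that $D$ is a minimal counterexample was used only to obtain $\Phi(J)<\Phi(R)$. For an arbitrary oriented digraph, Lemma~\ref{zero} still gives $|E|\le m(H)+m(J)$, and hence $\Phi(R)\le\Phi(H)$. This is the main inequality of \cite[Theorem~1]{bcct}. There it is proved first when $H$ is a tournament, and then by induction on $m(H)$. Each inductive step constructs a further minimal extension and compares the two residuals by Hall's theorem and two submodularity arguments. Identity \eqref{trace} treats all missing pairs at once, so we need no base case, no induction and no submodularity.

Huang and Peng used Theorem~\ref{thm_hp} to obtain an approximate form of a conjecture of Behzad, Chartrand and Wall~\cite{bcw} on directed triangles. As already noted in \cite{oai}, the constant $1$ gives the exact form.

\begin{corollary}
If all in-degrees and out-degrees of an oriented digraph on $n$ vertices are at least $n/3$, then it has a directed triangle.
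\end{corollary}
\begin{proof}
Let $u$ be a $1$-Seymour vertex. If there is no directed triangle, then $N^+(u)$, $N^{++}(u)$ and the in-neighborhood of $u$ are pairwise disjoint. Each has at least $n/3$ vertices and none contains $u$, which is impossible.
\end{proof}

\end{document}
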